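\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\UU}{{\mathbb U}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ev}{{\mathbf E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Zeros of Gaussian series with a random character:\\
a determinantal process on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

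\begin{document}
\maketitle

\begin{abstract}
Project the i.i.d.\ Gaussian power series onto the functions that
transform under a torsion-free Fuchsian group by a uniformly random
character. We show that either the projection vanishes almost surely,
or its zeros form the determinantal process of the Bergman kernel of
the quotient surface. The trivial group gives the theorem of Peres and
Vir\'ag. The result covers all smooth multiply connected domains, as
well as surfaces of infinite genus or connectivity that satisfy Widom's
condition. In a smooth planar domain the zeros determine the character,
so a fixed character yields the Bergman process conditioned on one
linear statistic, taken modulo $1$, for each hole. As an application we
find the exact law of the moduli of the zeros of the Gaussian Laurent
series in an annulus.
\end{abstract}

\section{Introduction}

Let $\{a_n\}$ be i.i.d.\ standard complex Gaussians, and let
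$f_\UU(z)=\sum_{n\ge0}a_nz^n$ in the unit disk $\UU$. \citet{pv} proved
that the zeros of $f_\UU$ are determinantal, with the Bergman kernel
$\pi^{-1}(1-z\ov w)^{-2}$. By conformal mapping, their theorem holds in
simply connected domains. Once the domain has a hole, the picture
changes. \citet{ks} computed the correlations for the natural Gaussian
series in an annulus, and obtained products of permanents and
determinants. Recently \citet{abreu} showed that $f_\UU$ is essentially
the only Gaussian analytic function with determinantal zeros.

We show that the determinantal structure survives on multiply connected
domains and on Riemann surfaces, provided that the {\em monodromy\/} of
the function is also chosen at random.

Let $\Gamma$ be a torsion-free discrete group of M\"obius
transformations of $\UU$, and let $X=\UU/\Gamma$. A {\bf character} is
a homomorphism $\chi$ from $\Gamma$ to the unit circle. The characters
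form a compact group $\Gamma^*$, with Haar probability measure $d\chi$.
In the Hardy space $H^2$, which has orthonormal basis $e_n(z)=z^n$,
consider the closed subspace
$$
H^2_\chi=\{f\in H^2:\ f\circ\gamma=\chi(\gamma)f\ \text{ for all }
\gamma\in\Gamma\}
$$
and the orthogonal projection $\Pi_\chi$ onto it. Define
\begin{equation}\label{series}
f_\chi=\sum_{n=0}^\infty a_n\,\Pi_\chi e_n .
\end{equation}
For fixed $\chi$ this is a Gaussian analytic function, and its
covariance is the reproducing kernel $k_\chi$ of $H^2_\chi$. Its zero
set is $\Gamma$-invariant, so we regard it as a subset of $X$. The
group $\Gamma$ is of {\bf Widom type} if $H^2_\chi\ne\{0\}$ for every
$\chi$.

A simple point process on $X$ has {\bf joint intensity}
$p(z_1,\dots,z_n)$, $z_j\in\UU$, if
$$
\ev\prod_{j=1}^nN(E_j)=\int_{E_1\times\dots\times E_n}p
$$
whenever the Borel sets $E_j\subset\UU$ project injectively onto
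disjoint subsets of $X$. Here $N(E)$ counts the points in the
projection of $E$, and the integral is with respect to Lebesgue
measure.

\begin{theorem}\label{main}
Let $\chi$ have Haar distribution on $\Gamma^*$, independently of
$\{a_n\}$.
\begin{description}
\item[(i)] If $\Gamma$ is of Widom type, then the zeros of $f_\chi$
form a simple point process on $X$ with joint intensity
\begin{equation}\label{det}
p(z_1,\dots,z_n)=\pi^{-n}\det\Biggl[\,\sum_{\gamma\in\Gamma}
\frac{\gamma'(z_j)}{(1-\gamma(z_j)\ov z_k)^2}\Biggr]_{j,k}.
\end{equation}
\item[(ii)] If $\Gamma$ is not of Widom type, then $f_\chi\equiv0$
almost surely.
\end{description}
\end{theorem}

The series in \eqref{det} is $\pi$ times the {\bf Bergman kernel} $K$
of $X$, the reproducing kernel for square integrable holomorphic
differentials. We call the determinantal process with this kernel the
{\bf Bergman process} of $X$. For the trivial group, part (i) is
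Theorem~1 of \citet{pv}. Part (ii) says that the hypothesis of (i)
cannot be weakened.

Call $X$ {\bf bordered} if it is the interior of a compact Riemann
surface with nonempty boundary. All bordered surfaces are of Widom
type. In general, by a theorem of \citet{widom}, the condition holds
exactly when $X$ has a Green function $G$ and the first Betti number of
$\{z:G(z,o)>s\}$ is integrable over $s>0$, for a fixed point $o$. This
allows infinite genus. It also holds for the complements of homogeneous
Cantor subsets of $\R$, see \citet{jm}.

\subsection{Planar domains}

In a planar domain the character can be traded for a weight on the
boundary, and the random function becomes single-valued. Let $D$ be a
bounded domain with $C^\infty$ boundary and $g\ge1$ holes. Pick a point
$c_j$ inside the $j$th hole, and for $t\in\R^g$ put
$W_t(z)=\prod_j|z-c_j|^{t_j}$. Let $\{\psi_n\}$ be an orthonormal basis
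of the Hardy space $H^2(D)$ for the norm given by
$$
\|f\|^2=\frac1{2\pi}\int_{\partial D}|f|^2\,W_t^2\,|dz| .
$$
Set $f_{D,t}=\sum a_n\psi_n$, and let $Z_{D,t}$ be its zero set. The
function $f_{D,0}$ is the Szeg\H o random function $f_D$ of \citet{pv}.

\begin{corollary}\label{planar}
If $t$ is uniform in $[0,1]^g$ and independent of $\{a_n\}$, then
$Z_{D,t}$ has joint intensity $\det[K_D(z_j,z_k)]_{j,k}$, where $K_D$
is the Bergman kernel of $D$.
\end{corollary}

\subsection{Reconstruction of the character from the zeros}

The corollary also identifies the law of $Z_{D,t}$ for each fixed $t$,
because $t$ can be read from the zeros modulo $\ZZ^g$. Let $C_j$ be the
boundary of the $j$th hole, and let $\omega_j$ be the harmonic function
in $D$ that equals $1$ on $C_j$ and $0$ on the rest of $\partial D$.
For a locally finite set $Z\subset D$, we regularize the sum of
$\omega_j$ over $Z$ by
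\begin{equation}\label{abel}
A_{j,\eps}(Z)=\sum_{z\in Z:\ \eps<\omega_j(z)<1-\eps}
\frac{\omega_j(z)-\eps}{1-2\eps},\qquad
A_j(Z)=\lim_{m\to\infty}A_{j,2^{-m}}(Z)\ \text{ in }\R/\ZZ,
\end{equation}
when the limit exists. Write $A=(A_1,\dots,A_g)$. With $\partial_n$ the
outer normal derivative, define $\kappa\in\R^g$ by
$$
\kappa_j=-\frac1{4\pi}\int_{\partial D}\log|\nabla\omega_j|\;
\partial_n\omega_j\,|dz| .
$$

\begin{theorem}\label{rec}\
\begin{description}
\item[(i)] For every $t\in\R^g$, almost surely $A(Z_{D,t})=\kappa-t$
in $(\R/\ZZ)^g$.
\item[(ii)] For the Bergman process $Z$ of $D$, the limit $A(Z)$ exists
a.s.\ and is uniform on $(\R/\ZZ)^g$. The law of $Z_{D,t}$ is weakly
continuous in $t$, and it is the conditional law of $Z$ given
$A(Z)=\kappa-t$.
\end{description}
\end{theorem}

In particular, the zero set of $f_D$ is the Bergman process conditioned
on $A=\kappa$. For each fixed $t$, the law of $Z_{D,t}$ is singular
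with respect to the Bergman process, so the randomization in
Corollary~\ref{planar} is needed. Part (i) is also a rigidity
statement: the zeros of $f_{D,t}$ outside a compact set determine,
modulo $1$, the sum of $\omega_j$ over the zeros inside it.

\subsection{The Gaussian Laurent series}

Fix $0<q<1$. \citet{ks} studied the series
\begin{equation}\label{laurent}
\sum_{n\in\ZZ}\frac{a_nz^n}{\sqrt{1+rq^{2n}}},\qquad q<|z|<1,
\end{equation}
with a parameter $r>0$. This is $f_{D,t}$ for the annulus, with $c_1=0$
and $r=q^{2t+1}$. By Corollary~\ref{planar}, its zeros are
determinantal when $\log r$ is uniform on $[2\log q,0]$. For fixed $r$
we obtain the following counterpart of Theorem~2(ii) of \citet{pv}.

\begin{theorem}\label{moduli}
Let $\{U_n\}_{n\in\ZZ\setminus\{0\}}$ be i.i.d.\ uniform in $[0,1]$,
and put
$$
R_n=\bigl(q^{2n}+(1-q^{2n})U_n\bigr)^{1/(2n)} .
$$
For $r>0$, let $R_*$ be the a.s.\ unique number in $(q,1)$ for which
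$$
\sqrt r\;R_*\prod_{n=1}^\infty\frac{R_nR_{-n}}{q}
$$
is an integer power of $q$; the product converges a.s. Then the set of
moduli of the zeros of \eqref{laurent} has the law of
$\{R_n:n\ne0\}\cup\{R_*\}$.
\end{theorem}

Thus the number of zeros in any concentric subannulus is a sum of
independent $\{0,1\}$-valued variables, whose law does not involve $r$,
plus a term equal to $0$ or $1$.

\subsection{Borchardt's identity}

The proof in the disk ends with the identity of \citet{borchardt},
which says that for a Cauchy matrix, the permanent times the
determinant is the determinant of the entrywise square. The main new
step here is a version for surfaces, in which the left side is averaged
over characters. Let $S_\chi$ be the Szeg\H o kernel with character
$\chi$, defined in Section~\ref{s.pre}.

\begin{proposition}\label{borch}
If $X$ is bordered, then for points $z_1,\dots,z_n$ in distinct orbits,
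$$
\int_{\Gamma^*}\perm\bigl[S_\chi(z_j,z_k)\bigr]\,
\det\bigl[S_{\ov\chi}(z_j,z_k)\bigr]\,d\chi
=\pi^n\det\bigl[K(z_j,z_k)\bigr].
$$
\end{proposition}

This is proved in Section~\ref{s.det}, together with
Theorem~\ref{main} for bordered surfaces. Section~\ref{s.widom} treats
general groups.

\head{Remarks on the literature.}
The closest earlier work is \citet{ks}. For the annulus, our
Proposition~\ref{fixed} is their permanent-determinant formula in a
different normalization. Its proof follows the conditioning argument of
\citet{pv}; the shift of the character under conditioning appears, for
the annulus, in \citet{ms} and \citet{ks}. Katori and Shirai asked for
a useful representation of the number of zeros of \eqref{laurent} in
subannuli, and the fluctuations of these counts for $r=q$ are studied
by \citet{zg}.

The precise result of \citet{abreu} concerns centered Gaussian analytic
functions $f$ in a planar domain with $(f,f',f'')$ nondegenerate at
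each point. If the zeros are determinantal with a Hermitian kernel,
then $f$ is, in law, $f_\UU$ composed with an injective map and
multiplied by a zero-free function. The function in Theorem~\ref{main}
is a mixture of Gaussian functions, so there is no conflict. The disk
theorem has been extended in another direction, to weighted Bergman
kernels of $\UU$, by \citet{krish} and \citet{fghz}. Bergman processes
of multiply connected domains occur as limits of Coulomb gases in
\citet{bgnw}.

The function theory that we use is classical. Szeg\H o kernels as
half-order differentials go back to \citet{hs} and \citet{fay}.
Lemmas~\ref{cauchydet} and~\ref{faylem} are forms of Fay's determinant
and trisecant identities; we prove them directly, without theta
functions. For the spaces $H^2_\chi$ and the duality \eqref{dual}, see
\citet{widom}, \citet{pomm} and \citet{sy}.

\section{Szeg\H o kernels and preliminaries}\label{s.pre}

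\noindent{\bf Gaussian analytic functions.}
All Gaussian variables below are complex and have mean zero. We quote
Proposition~8, Lemma~28 and Lemma~17 of \citet{pv}.

\begin{fact}\label{ham}
{\bf (i)} Let $f$ be a Gaussian analytic function in a planar domain,
whose values at distinct points always have a nonsingular covariance
matrix. Then its zeros are a.s.\ simple, and their joint intensity is
$$
\frac{\perm\Cov\bigl(f'(z_1),\dots,f'(z_n)\,\big|\,
f(z_1)=\dots=f(z_n)=0\bigr)}
{\pi^n\det\Cov\bigl(f(z_1),\dots,f(z_n)\bigr)} .
$$
{\bf (ii)} If $\xi_1,\xi_2$ are jointly Gaussian with variance $1$,
then $|\Cov(\log|\xi_1|,\log|\xi_2|)|\le c\,|\ev\,\xi_1\ov{\xi_2}|$ for
an absolute constant $c$.
\end{fact}

Convergence of point processes will mean convergence in law for the
vague topology.

\begin{fact}\label{conv}
{\bf (i)} If the covariances of Gaussian analytic functions $f_m$
converge locally uniformly to the covariance of $f$, which is not
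identically zero, then the zeros of $f_m$ converge to those of $f$,
counted with multiplicity.

\noindent{\bf (ii)} If the continuous, positive semidefinite kernels of
determinantal processes converge locally uniformly, then the processes
converge to the determinantal process with the limiting kernel.
\end{fact}

For (i), the local bound on the variances and Montel's theorem give
tightness, so $f_m\to f$ in law; then apply Hurwitz's theorem. For (ii)
see \citet{st}, Proposition~3.10, or pass to the limit in the Fredholm
series for the Laplace functional, using Hadamard's inequality.

\head{The Green function and the Bergman kernel.}
The surface $X$ has a Green function $G$ exactly when
$\sum_\gamma|\gamma'(z)|<\infty$ in $\UU$. In that case let $b_a$ be
the Blaschke product with simple zeros on the orbit $\Gamma a$. Then
$|b_a|=e^{-G(\cdot,a)}$ is $\Gamma$-invariant, so
$b_a\circ\gamma=\beta_a(\gamma)b_a$ for a character $\beta_a$.
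Schiffer's formula for the Bergman kernel (see \citealp{ss}),
differentiated term by term, gives
\begin{equation}\label{schiffer}
K(z,w)=-\frac2\pi\,\partial_z\partial_{\ov w}\,G(z,w)
=\frac1\pi\sum_{\gamma\in\Gamma}
\frac{\gamma'(z)}{(1-\gamma(z)\ov w)^2}.
\end{equation}

\head{Bordered surfaces.}
From here to the end of Section~\ref{s.det}, $X$ is bordered. We recall
some standard facts. The group $\Gamma$ is free of finite rank $g$, and
its limit set is a closed subset of $\partial\UU$ of length zero. Let
$\Omega$ be the complement of the limit set in the Riemann sphere. Then
$\Omega$ is connected, and $\widehat X=\Omega/\Gamma$ is a compact
surface of genus $g$, the double of $X$.

Map $\UU$ onto the upper half-plane $\HH$ by a M\"obius transformation
that sends a point of $\Omega\cap\partial\UU$ to $\infty$, and let $o$
be the image of $0$. We keep the same names for the transported
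objects; $K$ is transported as a differential in each variable. Since
$\infty\in\Omega$, the orbit of each $z\in\HH$ is bounded, and
$\sum_\gamma|\gamma'(z)|<\infty$ still holds. The Blaschke products
extend meromorphically to $\Omega$, with $b_a(z)\ov{b_a(\ov z)}=1$. We
write $\int_{\partial X}$ for the integral over a fundamental set for
$\Gamma$ in $\Omega\cap\R$.

Since $\Gamma$ is free, we can fix a lift of it to $SL_2(\R)$. This
defines square roots $\sqrt{\gamma'}(z)=1/(cz+d)$ that obey the chain
rule. A {\bf $\chi$-form} is a meromorphic function $u$ on $\Omega$ (or
on $\HH$, if so stated) with
$$
u(\gamma z)\sqrt{\gamma'}(z)=\chi(\gamma)u(z),\qquad\gamma\in\Gamma .
$$
It is regular at $\infty$ if $u(z)=O(1/z)$; otherwise we count $\infty$
as a pole. If $u$ is a $\chi$-form and $v$ is a $\ov\chi$-form, then
$uv\,dz$ is a meromorphic differential on $\widehat X$, and its
residues add up to zero.

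\begin{proposition}\label{cauchy}\
\begin{description}
\item[(i)] A $\chi$-form without poles is identically zero.
\item[(ii)] For each finite $w\in\Omega$ there is a unique $\chi$-form
$L_\chi(\cdot,w)$ with no poles off $\Gamma w$, such that
$L^0_\chi(z,w)=L_\chi(z,w)-1/(z-w)$ is regular at $z=w$. It satisfies
\begin{equation}\label{sym}
L_\chi(z,w)=-L_{\ov\chi}(w,z)=\ov{L_{\ov\chi}(\ov z,\ov w)} .
\end{equation}
The function $L_\chi$ is jointly holomorphic where $z\notin\Gamma w$,
and $L^0_\chi$ is jointly holomorphic near the diagonal.
\item[(iii)] For fixed nonreal $w$, the function $L^0_\chi(z,w)$ is
$C^\infty$ in $(\chi,z)$ where $z\notin\Gamma w\setminus\{w\}$. Its
derivatives in $\chi$ are $O(1/z)$ at $\infty$.
\end{description}
\end{proposition}

This is a standard consequence of the Riemann--Roch theorem. We give
the proof in Section~\ref{s.cauchy}.

\head{The Szeg\H o kernel.}
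For $w\in\HH$ define
$$
S_\chi(z,w)=iL_\chi(z,\ov w).
$$
To relate this to $k_\chi$, note that on $\Omega\cap\R$ we have
$|b_o'(x)|=\sum_\gamma2\im(\gamma o)/|x-\gamma o|^2$. The squared $H^2$
norm of $f$ is the Poisson integral of $|f|^2$ at $o$. Folding this
integral onto a fundamental set, we get
\begin{equation}\label{norm}
\|f\|^2=\frac1{2\pi}\int_{\partial X}|f|^2\,|b_o'|\,dx,
\qquad f\in H^2_\chi .
\end{equation}
The differential $db_o$ has no zeros on $\partial X$, so it has
finitely many in $X$. Let $\Delta$ be the product of the $b_c$ over
these zeros $c$, with multiplicity, and let $h=(b_o'/\Delta)^{1/2}$ in
$\HH$. For each $\gamma$, the ratio $h(\gamma z)\sqrt{\gamma'}(z)/h(z)$
is a constant of modulus $1$. Hence $h$ is an $\eta$-form on $\HH$ for
some character $\eta$. It has no zeros or poles on $X\cup\partial X$,
and $|h|^2=|b_o'|$ on $\partial X$. Let
$$
\mathcal H_\chi=h\cdot H^2_{\chi\ov\eta},\qquad
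\|u\|^2=\frac1{2\pi}\int_{\partial X}|u|^2\,dx .
$$
By \eqref{norm}, multiplication by $h$ is an isometry of
$H^2_{\chi\ov\eta}$ onto $\mathcal H_\chi$.

\begin{lemma}\label{repro}
The reproducing kernel of $\mathcal H_\chi$ is $S_\chi$. Consequently
\begin{equation}\label{kS}
h(z)\ov{h(w)}\,k_\chi(z,w)=S_{\chi\eta}(z,w).
\end{equation}
\end{lemma}

\begin{proof}
The modulus of $S_\chi(\cdot,w)/h$ is a continuous function on the
compact set $X\cup\partial X$, so $S_\chi(\cdot,w)\in\mathcal H_\chi$.
For real $x$, \eqref{sym} gives $\ov{S_\chi(x,w)}=-iL_{\ov\chi}(x,w)$.
Thus for $u\in\mathcal H_\chi$,
$$
\langle u,S_\chi(\cdot,w)\rangle
=\frac1{2\pi i}\int_{\partial X}u(x)L_{\ov\chi}(x,w)\,dx=u(w)
$$
by the residue theorem on $X$. The contour may be moved to $\partial X$
because the integrand is of Hardy class in an annular collar of each
boundary curve.
\end{proof}

\section{A determinant formula for bordered surfaces}\label{s.det}

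In this section we prove Proposition~\ref{borch}, the bordered case of
Theorem~\ref{main}, and Corollary~\ref{planar}. We first find the joint
intensity for a fixed character, and then average it.

Fix $z_1,\dots,z_n\in\HH$ in distinct orbits. Let $B=\prod_jb_{z_j}$,
and let $\beta=\prod_j\beta_{z_j}$ be its character.

\begin{lemma}\label{cauchydet}
For every $\chi$,
$$
\det\bigl[S_\chi(z_j,z_k)\bigr]\,
\det\bigl[S_{\ov\chi\beta}(z_j,z_k)\bigr]=\prod_{j=1}^n|B'(z_j)|^2>0 .
$$
\end{lemma}

\begin{proof}
The expression $S_\chi(z,z_k)S_{\ov\chi\beta}(z,z_l)B(z)^{-1}dz$ is a
differential on $\widehat X$. Its poles lie among
$z_1,\dots,z_n,\ov z_k,\ov z_l$. The function $1/B(z)=\ov{B(\ov z)}$
vanishes at each $\ov z_k$, with derivative $\ov{B'(z_k)}$. So for
$k\ne l$ there is no pole at $\ov z_k$ or $\ov z_l$, while for $k=l$
there is a simple pole at $\ov z_k$ with residue $-\ov{B'(z_k)}$.
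Adding the residues gives
$$
\sum_{j=1}^n\frac{S_\chi(z_j,z_k)\,S_{\ov\chi\beta}(z_j,z_l)}{B'(z_j)}
=\one_{\{k=l\}}\,\ov{B'(z_k)} .
$$
Now take determinants.
\end{proof}

Let $u_\chi=hf_{\chi\ov\eta}$. This Gaussian analytic function has
covariance $S_\chi$.

\begin{proposition}\label{fixed}
For fixed $\chi$, the zeros of $u_\chi$ are simple, with joint
intensity
\begin{equation}\label{perdet}
\pi^{-n}\perm\bigl[S_{\chi\ov\beta}(z_j,z_k)\bigr]\,
\det\bigl[S_{\ov\chi\beta}(z_j,z_k)\bigr].
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{cauchydet}, Fact~\ref{ham}(i) applies in every domain
that projects injectively to $X$. Taking small disks, we see that the
zeros are simple and a.s.\ avoid any given set of area zero. It
therefore suffices to work inside a fundamental polygon.

Given $u_\chi(z_1)=\dots=u_\chi(z_n)=0$, the covariance of $u_\chi$ is
the reproducing kernel of the subspace of $\mathcal H_\chi$ that
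vanishes at these points. A member of this subspace vanishes on the
orbits $\Gamma z_j$. Since division by a Blaschke product preserves the
$H^2$ norm, multiplication by $B$ maps $\mathcal H_{\chi\ov\beta}$
isometrically onto the subspace. Hence the conditional law of $u_\chi$
is that of $Bu_{\chi\ov\beta}$, and the conditional covariance of
$u_\chi'(z_j)$ and $u_\chi'(z_k)$ is
$B'(z_j)\ov{B'(z_k)}S_{\chi\ov\beta}(z_j,z_k)$. The joint intensity is
thus
$$
\frac{\prod_j|B'(z_j)|^2\,\perm[S_{\chi\ov\beta}(z_j,z_k)]}
{\pi^n\det[S_\chi(z_j,z_k)]},
$$
which equals \eqref{perdet} by Lemma~\ref{cauchydet}.
\end{proof}

To average \eqref{perdet}, we express a product of two kernels through
a derivative in $\chi$. For $z\in\HH$ put
$$
F_z(\zeta)=\sum_{\gamma\in\Gamma}\frac{\gamma'(z)}{\gamma z-\zeta},
\qquad\text{so that}\qquad
F_z'(\zeta)=\sum_{\gamma\in\Gamma}
\frac{\gamma'(z)}{(\gamma z-\zeta)^2}.
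$$
The function $F_z$ is meromorphic in $\Omega$, with simple poles on
$\Gamma z$ and no others. The Bergman kernel of $\HH$ is
$-\pi^{-1}(z-\ov w)^{-2}$, so \eqref{schiffer} becomes
\begin{equation}\label{KF}
\pi K(z,w)=-F_z'(\ov w).
\end{equation}
Every M\"obius map $\delta$ satisfies
$\delta'(x)\delta'(y)(\delta x-\delta y)^{-2}=(x-y)^{-2}$. It follows
that $F_z'(\zeta)\,d\zeta$ is $\Gamma$-invariant. As $\Omega$ is
connected, $F_z\circ\gamma-F_z$ is constant for each $\gamma\in\Gamma$.

Choose free generators $\gamma_1,\dots,\gamma_g$, and let
$P_z\in\CC^g$ have coordinates $F_z\circ\gamma_\nu-F_z$. Parametrize
$\Gamma^*$ by $s\in(\R/2\pi\ZZ)^g$, where
$\chi(\gamma_\nu)=e^{is_\nu}$. Let $\nabla$ be the gradient in $s$; dot
products are bilinear. Finally, let $M_\chi(a,b)=L_\chi(a,b)$ if $a$
and $b$ lie in different orbits, and let $M_\chi(a,a)=L^0_\chi(a,a)$.

\begin{lemma}\label{faylem}
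Let $z\in\HH$, and let $a,b$ be points of the lower half-plane that are
equal or lie in different orbits. Then
$$
L_{\ov\chi}(z,a)L_\chi(z,b)=\one_{\{a=b\}}F_z'(a)
+\bigl(F_z(a)-F_z(b)+iP_z\cdot\nabla\bigr)M_\chi(a,b).
$$
\end{lemma}

\begin{proof}
Consider
$$
u(\zeta)=\bigl(F_z(\zeta)-F_z(b)+iP_z\cdot\nabla\bigr)L_\chi(\zeta,b).
$$
Apply $iP_z\cdot\nabla$ to the relation
$L_\chi(\gamma_\nu\zeta,b)\sqrt{\gamma_\nu'}(\zeta)
=e^{is_\nu}L_\chi(\zeta,b)$. Differentiating the factor $e^{is_\nu}$
produces the term $-(P_z)_\nu\,e^{is_\nu}L_\chi(\zeta,b)$, which
cancels the increment of $F_z$ under $\gamma_\nu$. Therefore $u$ is a
$\chi$-form.

The principal part of $L_\chi(\cdot,b)$ at $b$ does not depend on
$\chi$, so $u$ is regular at $b$, and hence on $\Gamma b$. Its only
possible poles are simple poles on $\Gamma z$, and the residue at $z$
is $-L_\chi(z,b)$. By Proposition~\ref{cauchy}(i) and \eqref{sym},
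$$
u(\zeta)=-L_\chi(\zeta,z)L_\chi(z,b)=L_{\ov\chi}(z,\zeta)L_\chi(z,b).
$$
Put $\zeta=a$ if $a\ne b$, and let $\zeta\to b$ if $a=b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{borch}]
For any two $n\times n$ matrices,
$$
\det[x_{jk}]\,\perm[y_{jk}]
=\sum_\sigma\det\bigl[x_{jk}\,y_{j,\sigma(k)}\bigr]_{j,k},
$$
where $\sigma$ runs over all permutations. This identity of
\citet{muir} follows by expanding the determinants on the right. Put
$w_k=\ov z_k$, and let $Q_\sigma(\chi)$ be the matrix with entries
$L_{\ov\chi}(z_j,w_k)L_\chi(z_j,w_{\sigma(k)})$. Then the integrand in
the proposition is $(-1)^n\sum_\sigma\det Q_\sigma(\chi)$. In view of
\eqref{KF}, it is enough to prove that
\begin{equation}\label{each}
\int_{\Gamma^*}\det Q_\sigma(\chi)\,d\chi
=\one_{\{\sigma=\mathrm{id}\}}\det\bigl[F'_{z_j}(w_k)\bigr].
\end{equation}

Fix $\sigma$. By Proposition~\ref{cauchy}(iii), there are Fourier
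expansions
$$
M_\chi(w_k,w_{\sigma(k)})=\sum_{m\in\ZZ^g}\mu_k(m)\,e^{im\cdot s}
$$
with rapidly decreasing coefficients. Introduce the column vectors
$\mathbf F(w)=(F_{z_j}(w))_j$ and $\mathbf P(m)=(P_{z_j}\cdot m)_j$ in
$\CC^n$. By Lemma~\ref{faylem}, the $k$th column of $Q_\sigma(\chi)$ is
\begin{equation}\label{column}
\one_{\{\sigma(k)=k\}}\mathbf F'(w_k)
+\sum_{m\in\ZZ^g}\mu_k(m)\,e^{im\cdot s}
\bigl[\mathbf F(w_k)-\mathbf F(w_{\sigma(k)})-\mathbf P(m)\bigr].
\end{equation}
Expand the determinant by linearity in the columns; the resulting
series converges absolutely and uniformly in $s$. A term is specified
by the set $J$ of columns in which the second summand of \eqref{column}
is chosen, and by a frequency $m_k$ for each $k\in J$. The term is zero
unless $\sigma$ fixes every index outside $J$, so we may assume that
$\sigma$ permutes $J$. Its integral over $s$ is zero unless
$\sum_{k\in J}m_k=0$. In the remaining case,
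$$
\sum_{k\in J}
\bigl[\mathbf F(w_k)-\mathbf F(w_{\sigma(k)})-\mathbf P(m_k)\bigr]=0 .
$$
If $J$ is nonempty, this is a linear relation among the columns, and
the determinant vanishes. Only $J=\emptyset$ contributes, and it
requires $\sigma=\mathrm{id}$. This proves \eqref{each}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for bordered $X$]
By \eqref{kS} and Lemma~\ref{cauchydet}, $k_\chi(o,o)>0$ for all
$\chi$, so $\Gamma$ is of Widom type. The functions $f_\chi$ and
$u_{\chi\eta}$ have the same zeros, and $\chi\eta$ has Haar
distribution. By Fubini's theorem, the joint intensity is the integral
of \eqref{perdet} over $\chi$. The character $\beta$ depends on the
points but not on $\chi$, so the substitution $\chi\mapsto\chi\beta$
removes it. Proposition~\ref{borch} now gives $\det[K(z_j,z_k)]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{planar}]
Write $D=\HH/\Gamma$, with covering map $T$. Since $\partial D$ is
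smooth, $T$ extends smoothly to $\Omega\cap(\R\cup\{\infty\})$, and
$dT$ does not vanish there. The function
$$
V_t=\sqrt{T'}\,\prod_{j=1}^g(T-c_j)^{t_j}
$$
is a zero-free $\chi_t$-form on $\HH$, where
$\chi_t(\gamma)=\chi_0(\gamma)\exp\bigl(2\pi i\sum_jt_jn_j(\gamma)\bigr)$
and $n_j(\gamma)$ is the winding number about $c_j$ of a loop
representing $\gamma$. The winding numbers identify $H_1(D;\ZZ)$ with
$\ZZ^g$. Hence $\chi_t$ has Haar distribution when $t$ is uniform in
$[0,1]^g$.

Since $|V_t/h|$ is bounded above and below, $f\mapsto V_t\cdot(f\circ T)$
maps $H^2(D)$ onto $\mathcal H_{\chi_t}$. A change of variables shows
that it is an isometry. Writing $S_{D,t}$ for the covariance of
$f_{D,t}$, we get
\begin{equation}\label{transfer}
V_t(\zeta)\ov{V_t(\xi)}\,S_{D,t}(T\zeta,T\xi)=S_{\chi_t}(\zeta,\xi).
\end{equation}
So $Z_{D,t}$ has the law of the zero set of $u_{\chi_t}$, and the
corollary follows.
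\end{proof}

\noindent{\bf Remark.} For $n=1$, Lemma~\ref{cauchydet} gives
$\int\log S_\chi(z,z)\,d\chi=\log|b_z'(z)|$. Proposition~\ref{borch}
and Jensen's inequality then yield $\pi K(z,z)\ge|b_z'(z)|^2$. This is
the inequality conjectured by Suita, which was proved by other methods
in \citet{blocki} and \citet{gz}.

\section{Groups of Widom type}\label{s.widom}

Here we complete the proof of Theorem~\ref{main} by exhausting $X$ with
bordered surfaces. We return to the disk, so that $o=0$.

Suppose that $0\ne f\in H^2_\chi$ with $\chi\ne1$. The least harmonic
majorant of $|f|^2$, minus $|f|^2$, is a nonconstant positive
superharmonic function on $X$, so $X$ has a Green function. Thus if $X$
has none, then $H^2_\chi=\{0\}$ for all $\chi\ne1$. In that case
$\Gamma$ is nontrivial and $\Gamma^*$ is infinite, so the theorem
holds. From now on we assume that $G$ exists. Then $X$ is not compact,
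$\Gamma$ is free, and $\Gamma^*$ is a connected group, namely a finite
or countable product of circles.

Choose relatively compact domains $X_m\uparrow X$ with analytic
boundary, containing the image of $0$, such that $X\setminus X_m$ has
no compact component. Then $H_1(X_m;\ZZ)$ embeds in $H_1(X;\ZZ)$. Every
character of a subgroup of an abelian group extends to the whole group.
So the restriction $\chi\mapsto\chi_m$ is a surjective homomorphism of
the character groups, and it takes Haar measure to Haar measure.

Consider the analytic functions $f$ on the preimage of $X_m$ in $\UU$
such that $f\circ\gamma=\chi(\gamma)f$ and $|f|^2$ has a harmonic
majorant on $X_m$. Let $\|f\|_m^2$ be the value at $0$ of the least
such majorant. Lifting to the universal cover of $X_m$ identifies this
Hilbert space with the space $H^2_{\chi_m}$ of the bordered surface
$X_m$. Denote its reproducing kernel by $k_{\chi,m}$, and the Bergman
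kernel of $X_m$ by $K_m$.

\begin{lemma}\label{exhaust}
For every $\chi$ we have $k_{\chi,m}\to k_\chi$ and $K_m\to K$, locally
uniformly. Moreover $1\ge k_{\chi,m}(0,0)\downarrow k_\chi(0,0)$.
\end{lemma}

\begin{proof}
The norms $\|f\|_m$ increase with $m$, and $|f(0)|\le\|f\|_m$. By
Harnack's theorem, an analytic function on $\UU$ with character $\chi$
lies in $H^2_\chi$ exactly when these norms are bounded, and then
$\|f\|=\lim\|f\|_m$. In this situation the reproducing kernels decrease
on the diagonal and converge pointwise to the kernel of the limit
space; see \citet{aron}, Part~I, Section~9, Theorem~I. Montel's theorem
makes the convergence locally uniform.

If $G_m$ is the Green function of $X_m$, then $G-G_m$ is harmonic in
each variable and decreases to $0$. So its derivatives tend to $0$
locally uniformly, and $K_m\to K$ by \eqref{schiffer}.
\end{proof}

In particular $k_\chi$, and with it $f_\chi$, is measurable in $\chi$.

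\begin{proof}[Proof of Theorem~\ref{main}]
{\bf (i)} For each $\chi$, the kernel $k_\chi$ is not identically zero.
By Lemma~\ref{exhaust} and Fact~\ref{conv}(i), the zeros of the
Gaussian function with covariance $k_{\chi,m}$ converge to the zeros of
$f_\chi$. By bounded convergence, this remains true when $\chi$ is
random. For Haar distributed $\chi$, the $m$th process is the Bergman
process of $X_m$, by Section~\ref{s.det}. These processes converge to
the Bergman process of $X$, by Lemma~\ref{exhaust} and
Fact~\ref{conv}(ii).

\smallskip\noindent{\bf (ii)} Assume that $H^2_\chi\ne\{0\}$ for a set
of $\chi$ of positive measure. We must show that this holds for all
$\chi$. Let $E=\{\chi:k_\chi(0,0)>0\}$. A nonzero element of $H^2_\chi$
can be divided by a power of $b_0$ to remove its zero at $0$. Hence our
set is covered by the translates $\beta_0^jE$, $j\ge0$, and $E$ has
positive measure.

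We claim that $E$ has full measure. The characters $\xi$ for which
$\xi E=E$ up to a null set form a closed subgroup $H$. If $\xi$ is the
character of a bounded function that does not vanish at $0$, then
$\xi E\subset E$, so $\xi\in H$. Now let $\chi\in E$, and take
$f\in H^2_\chi$ with $f(0)\ne0$. Let $\phi$ be the outer function with
boundary modulus $\min(1,1/|f|)$. Its modulus is $\Gamma$-invariant, so
$\phi$ has a character. Both $\phi$ and $\phi f$ are bounded and
nonzero at $0$, whence $\chi\in H$. Thus $H\supset E$ has positive
measure, and is therefore open. Since $\Gamma^*$ is connected,
$H=\Gamma^*$, and the claim follows.

Choose $\eps>0$ such that $E_\eps=\{\chi:k_\chi(0,0)>\eps\}$ has
measure greater than $1/2$. Apply \eqref{kS} and
Lemma~\ref{cauchydet}, with $n=1$, to $X_m$. They give a character
$\theta_m\in\Gamma^*$ and a constant $\delta_m$ such that
\begin{equation}\label{dual}
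k_{\chi,m}(0,0)\;k_{\theta_m\ov\chi,m}(0,0)=\delta_m
\qquad\text{for all }\chi .
\end{equation}
The map $\chi\mapsto\theta_m\ov\chi$ preserves Haar measure, so for
some $\chi$ both $\chi$ and $\theta_m\ov\chi$ lie in $E_\eps$. Hence
$\delta_m\ge\eps^2$. The second factor in \eqref{dual} is at most $1$,
so $k_{\chi,m}(0,0)\ge\eps^2$ for all $\chi$ and $m$. Letting
$m\to\infty$, we get $k_\chi(0,0)\ge\eps^2$ for all $\chi$.
\end{proof}

\section{Reconstructing the character from the zeros}\label{s.rec}

This section contains the proof of Theorem~\ref{rec}. The method is the
one that \citet{pv} used to recover $|f_\UU(0)|$, with Green's identity
in place of Jensen's formula. We first need the boundary behavior of
the covariance. Let $d(z)$ be the distance from $z$ to $\partial D$.

\begin{lemma}\label{bdry}
Fix $t$. Then $2d(z)W_t(z)^2S_{D,t}(z,z)\to1$ uniformly as $d(z)\to0$,
and $|S_{D,t}(z,w)|\le C/|z-w|$ for all distinct $z,w\in D$.
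\end{lemma}

\begin{proof}
We use \eqref{transfer}, where $|V_t|=|T'|^{1/2}\,W_t\circ T$. Since
$\Gamma$ is nontrivial, every point of $\partial D$ has a finite
preimage $x\in\Omega\cap\R$. For $\zeta,\xi\in\HH$ near $x$,
Proposition~\ref{cauchy}(ii) gives
$$
S_{\chi_t}(\zeta,\xi)=\frac{i}{\zeta-\ov\xi}+O(1).
$$
Also $|\zeta-\ov\xi|\ge|\zeta-\xi|$, and
$d(T\zeta)=(1+o(1))\,|T'(\zeta)|\im\zeta$ as $\im\zeta\to0$. This
proves both claims when $z$ and $w$ are near the same boundary point.
Near any other pair of points of $\ov D$, the kernel $S_{D,t}$ is
bounded, again by Proposition~\ref{cauchy}(ii). The lemma follows by
compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rec}]
{\bf (i)} Fix $j$ and $t$, and write $f=f_{D,t}$. By Hopf's lemma,
$\nabla\omega_j\ne0$ on $\partial D$. So for small $\eps$, the domain
$D_\eps=\{\eps<\omega_j<1-\eps\}$ is bounded by $g+1$ smooth curves,
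which converge smoothly to $\partial D$. On these curves
$d(z)=(1+o(1))\,\eps/|\nabla\omega_j(z)|$, and almost surely $f$ has no
zeros on them.

The harmonic function $v=(\omega_j-\eps)/(1-2\eps)$ equals $0$ or $1$
on each of the curves. Green's identity gives
$$
2\pi A_{j,\eps}(Z_{D,t})=\int_{\partial D_\eps}
\bigl(v\,\partial_n\log|f|-\log|f|\,\partial_nv\bigr)\,|dz| .
$$
The integral of $\partial_n\log|f|$ over a closed curve is the
increment of $\arg f$, which lies in $2\pi\ZZ$. Therefore
$A_{j,\eps}(Z_{D,t})$ is congruent modulo $1$ to
$$
I_\eps=-\frac1{2\pi(1-2\eps)}\int_{\partial D_\eps}
\log|f|\;\partial_n\omega_j\,|dz| .
$$

The mean of $\log|f(z)|$ is $\frac12\log S_{D,t}(z,z)$ plus an absolute
constant. By Lemma~\ref{bdry}, uniformly on $\partial D_\eps$,
$$
\ev\log|f|=c(\eps)+\tfrac12\log|\nabla\omega_j|-\log W_t+o(1),
$$
where $c(\eps)$ does not depend on the point. This constant contributes
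nothing to $\ev I_\eps$, since
$\int_{\partial D_\eps}\partial_n\omega_j\,|dz|=0$. As $\log W_t$ is
harmonic in $D$,
$$
\int_{\partial D}\log W_t\;\partial_n\omega_j\,|dz|
=\int_{C_j}\partial_n\log W_t\,|dz|=-2\pi t_j .
$$
We conclude that $\ev I_\eps\to\kappa_j-t_j$.

By Lemma~\ref{bdry}, for $z,w\in\partial D_\eps$ the correlation of
$f(z)$ and $f(w)$ has modulus at most $C\eps/|z-w|$. Hence
Fact~\ref{ham}(ii) gives
$$
\Var I_\eps\le C\int_{\partial D_\eps}\int_{\partial D_\eps}
\min\Bigl(1,\frac{\eps}{|z-w|}\Bigr)|dz|\,|dw|
=O\bigl(\eps\log(1/\eps)\bigr).
$$
This is summable along $\eps=2^{-m}$, so $I_{2^{-m}}\to\kappa_j-t_j$
almost surely.

\smallskip\noindent{\bf (ii)} By Corollary~\ref{planar}, we may take
$Z=Z_{D,t}$ with $t$ uniform in $[0,1)^g$. By (i), $A(Z)=\kappa-t$ a.s.
So $A(Z)$ is uniform, and conditioning on it is the same as
conditioning on $t$. The law of $Z_{D,t}$ is $\ZZ^g$-periodic in $t$,
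because $\chi_t$ is.

The kernel $S_{D,t}(z,w)$ is continuous in $t$, by \eqref{transfer} and
Proposition~\ref{cauchy}(iii). For bounded $t$ the weights $W_t$ are
uniformly comparable, so the kernels are locally uniformly bounded.
Montel's theorem and Fact~\ref{conv}(i) give the weak continuity.
\end{proof}

\section{The moduli of the zeros in an annulus}

We now deduce Theorem~\ref{moduli} from Theorem~\ref{rec}. Let
$D=\{q<|z|<1\}$ and $\ell=\log(1/q)$, so that
$\omega_1(z)=-\ell^{-1}\log|z|$. The integral of $\partial_n\omega_1$
is $2\pi/\ell$ over the inner circle and $-2\pi/\ell$ over the outer
one. Since $\log|\nabla\omega_1|$ is larger by $\ell$ on the inner
circle, $\kappa=-1/2$.

\begin{proof}[Proof of Theorem~\ref{moduli}]
Put $Y_n=\omega_1(R_n)$ for $n\ne0$, and let $Y_0$ be an independent
uniform variable in $(0,1)$. For every $n\in\ZZ$, the density of $Y_n$
on $(0,1)$ is proportional to $q^{2ny}$.

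\smallskip\noindent{\bf Step 1.} For the Bergman process $Z$, the set
$\omega_1(Z)$ has the law of $\{Y_n\}_{n\in\ZZ}$. This is the argument
of \citet{kostlan}. The normalized monomials
$\phi_n=z^{n-1}/\|z^{n-1}\|_{L^2(D)}$, $n\in\ZZ$, are an orthonormal
basis of the Bergman space. The determinantal process built from those
with $|n|\le N$ has density proportional to $|\det[\phi_n(z_k)]|^2$.
Averaging over the arguments of the $z_k$ leaves
$\perm[|\phi_n(z_k)|^2]$. So its moduli are distributed, as a set, like
independent variables with densities proportional to $x^{2n-1}$ on
$(q,1)$. These are the $q^{Y_n}$. Now let $N\to\infty$ and use
Fact~\ref{conv}(ii).

\smallskip\noindent{\bf Step 2.} We compute $A$ in terms of the $Y_n$.
For $n\ge1$, the variables $Y_n$ and $1-Y_{-n}$ have the same law, with
$\ev Y_n^2=O(n^{-2})$. Hence they tend to $0$ a.s., and
$$
\Sigma=\sum_{n=1}^\infty(Y_n+Y_{-n}-1)
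$$
converges a.s.\ and in $L^2$. Note that
$q^\Sigma=\prod_{n\ge1}(R_nR_{-n}/q)$, and that $\Sigma$ has a density.

For $\eps\le1/4$, let $\varphi_\eps(y)$ be $(y-\eps)/(1-2\eps)$
truncated to $[0,1]$. Then $\varphi_\eps(1-y)=1-\varphi_\eps(y)$ and
$0\le\varphi_\eps(y)\le2y$ on $[0,1]$. The sum in \eqref{abel} is
congruent modulo $1$ to
$$
\varphi_\eps(Y_0)+\sum_{n=1}^\infty
\bigl(\varphi_\eps(Y_n)-\varphi_\eps(1-Y_{-n})\bigr).
$$
The terms of the series are independent and centered. Its squared $L^2$
distance from $\Sigma$ is at most
$2\sum_{n\ge1}\ev(\varphi_\eps(Y_n)-Y_n)^2$, which tends to $0$ by
dominated convergence. Therefore $(\omega_1(Z),A(Z))$ has the law of
$(\{Y_n\},\,Y_0+\Sigma\bmod1)$.

\smallskip\noindent{\bf Step 3.} Since $Y_0$ is uniform, the variable
$Y_0+\Sigma\bmod1$ is independent of $(Y_n)_{n\ne0}$. Conditioning it
to equal $-1/2-t$ leaves the law of $(Y_n)_{n\ne0}$ unchanged, and
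replaces $Y_0$ by the fractional part $Y_*$ of $-1/2-t-\Sigma$. By
Theorem~\ref{rec}(ii), for almost every $t$ the set
$\omega_1(Z_{D,t})$ has the law of $\{Y_n:n\ne0\}\cup\{Y_*\}$. Both
laws are weakly continuous in $t$, so they agree for all $t$. Finally,
$\sqrt r=q^{t+1/2}$ shows that $R_*=q^{Y_*}$.
\end{proof}

\section{The Cauchy kernel on the double}\label{s.cauchy}

It remains to construct the kernel $L_\chi$.

\begin{proof}[Proof of Proposition~\ref{cauchy}]
{\bf (i)} If $u$ is a $\chi$-form without poles, then
$u(z)\ov{u(\ov z)}\,dz$ is a holomorphic differential on $\widehat X$.
Cauchy's theorem on $X$ gives $\int_{\partial X}|u|^2dx=0$, so $u=0$.

\smallskip\noindent{\bf (ii)} The $\chi$-forms are the meromorphic
sections of a line bundle $\mathcal L_\chi$ on $\widehat X$. Its square
is the canonical bundle times a flat bundle, so its degree is $g-1$. By
(i) and the Riemann--Roch theorem,
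\begin{equation}\label{vanish}
H^0(\widehat X,\mathcal L_\chi)=H^1(\widehat X,\mathcal L_\chi)=0,
\end{equation}
and there is a nonzero section with at most a simple pole at $w$ and no
other poles. By (i) the pole is present, and its residue determines the
section.

The differential $L_\chi(\zeta,w)L_{\ov\chi}(\zeta,z)\,d\zeta$ has
residues $L_{\ov\chi}(w,z)$ and $L_\chi(z,w)$, which gives the first
equality in \eqref{sym}. The other one follows from uniqueness. Thus
$L_\chi$ is holomorphic in each variable, and hence jointly by Hartogs'
theorem. Cauchy's formula in $z$, on a fixed small circle, extends
$L^0_\chi$ holomorphically across the diagonal.

\smallskip\noindent{\bf (iii)} Fix a character $\xi$, and write
$\chi=\xi e^{is}$, where $s:\Gamma\to\R$ is a homomorphism. Choose a
nonnegative $\rho\in C_c^\infty(\Omega)$ with
$\sum_\gamma\rho\circ\gamma^{-1}=1$ and $\rho=1$ on a disk about $w$.
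The function $v_s=\sum_\gamma s(\gamma)\,\rho\circ\gamma^{-1}$ is
linear in $s$, vanishes on that disk, and satisfies
$v_s\circ\gamma=v_s+s(\gamma)$. Multiplication by $e^{-iv_s}$ takes
smooth sections of $\mathcal L_\chi$ to those of $\mathcal L_\xi$, and
conjugates $\ov\partial$ to
$\mathcal D_s=\ov\partial+i\,\ov\partial v_s$.

By \eqref{vanish} and ellipticity, for each $k$ the operator
$\mathcal D_s$ is invertible from sections of Sobolev class $k+1$ to
$\mathcal L_\xi$-valued $(0,1)$-forms of class $k$. It is affine in
$s$, so its inverse is $C^\infty$ in $s$. Let $\psi$ be a smooth cutoff
supported in the disk and equal to $1$ near $w$. Regarding
$\psi/(z-w)$ as a section of $\mathcal L_\xi$, we have
$$
L_\chi(z,w)=e^{iv_s}\Bigl(\frac{\psi}{z-w}
-\mathcal D_s^{-1}\frac{\ov\partial\psi}{z-w}\Bigr),
$$
since the right side is a $\chi$-form with the required pole. The
Sobolev embedding theorem on $\widehat X$ now gives (iii).
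\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Abreu(2026)]{abreu}
L.~D. Abreu (2026). Rigidity of the Peres--Vir\'ag class.
arXiv:2611.03118.

\bibitem[Aronszajn(1950)]{aron}
N.~Aronszajn (1950). Theory of reproducing kernels.
{\em Trans. Amer. Math. Soc.} 68, 337--404.

\bibitem[B{\l}ocki(2013)]{blocki}
Z.~B{\l}ocki (2013). Suita conjecture and the Ohsawa--Takegoshi
extension theorem. {\em Invent. Math.} 193, 149--158.

\bibitem[Borchardt(1855)]{borchardt}
C.~W. Borchardt (1855). Bestimmung der symmetrischen Verbindungen
vermittelst ihrer erzeugenden Funktion.
{\em Monatsber. Akad. Wiss. Berlin}, 165--171.

\bibitem[Butez et~al.(2021)]{bgnw}
R.~Butez, D.~Garc\'{\i}a-Zelada, A.~Nishry and A.~Wennman (2021).
Universality for outliers in weakly confined Coulomb-type systems.
arXiv:2104.03959.

\bibitem[Fang et~al.(2026)]{fghz}
X.~Fang, F.~Guo, S.~Hou and Q.~Zhou (2026). Canonical analytic
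realizations of hyperbolic determinantal processes. arXiv:2609.15506.

\bibitem[Fay(1973)]{fay}
J.~D. Fay (1973). {\em Theta Functions on Riemann Surfaces}.
Lecture Notes in Math. 352, Springer.

\bibitem[Guan and Zhou(2015)]{gz}
Q.~Guan and X.~Zhou (2015). A solution of an $L^2$ extension problem
with an optimal estimate and applications.
{\em Ann. of Math.} 181, 1139--1208.

\bibitem[Hawley and Schiffer(1966)]{hs}
N.~S. Hawley and M.~Schiffer (1966). Half-order differentials on
Riemann surfaces. {\em Acta Math.} 115, 199--236.

\bibitem[Jones and Marshall(1985)]{jm}
P.~W. Jones and D.~E. Marshall (1985). Critical points of Green's
function, harmonic measure, and the corona problem.
{\em Ark. Mat.} 23, 281--314.

\bibitem[Katori and Shirai(2022)]{ks}
M.~Katori and T.~Shirai (2022). Zeros of the i.i.d.\ Gaussian Laurent
series on an annulus: weighted Szeg\H o kernels and
permanental-determinantal point processes.
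{\em Comm. Math. Phys.} 392, 1099--1151.

\bibitem[Kostlan(1992)]{kostlan}
E.~Kostlan (1992). On the spectra of Gaussian matrices.
{\em Linear Algebra Appl.} 162--164, 385--388.

\bibitem[Krishnapur(2009)]{krish}
M.~Krishnapur (2009). From random matrices to random analytic
functions. {\em Ann. Probab.} 37, 314--346.

\bibitem[McCullough and Shen(1994)]{ms}
S.~McCullough and L.-C. Shen (1994). On the Szeg\H o kernel of an
annulus. {\em Proc. Amer. Math. Soc.} 121, 1111--1121.

\bibitem[Muir(1882)]{muir}
T.~Muir (1882). On a class of permanent symmetric functions.
{\em Proc. Roy. Soc. Edinburgh} 11, 409--418.

\bibitem[Peres and Vir\'ag(2005)]{pv}
Y.~Peres and B.~Vir\'ag (2005). Zeros of the i.i.d.\ Gaussian power
series: a conformally invariant determinantal process.
{\em Acta Math.} 194, 1--35. Numbering as in arXiv:math/0310297.

\bibitem[Pommerenke(1976)]{pomm}
Ch.~Pommerenke (1976). On the Green's function of Fuchsian groups.
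{\em Ann. Acad. Sci. Fenn. Ser. A I Math.} 2, 409--427.

\bibitem[Schiffer and Spencer(1954)]{ss}
M.~Schiffer and D.~C. Spencer (1954).
{\em Functionals of Finite Riemann Surfaces}. Princeton Univ. Press.

\bibitem[Shirai and Takahashi(2003)]{st}
T.~Shirai and Y.~Takahashi (2003). Random point fields associated with
certain Fredholm determinants I. {\em J. Funct. Anal.} 205, 414--463.

\bibitem[Sodin and Yuditskii(1997)]{sy}
M.~Sodin and P.~Yuditskii (1997). Almost periodic Jacobi matrices with
homogeneous spectrum, infinite-dimensional Jacobi inversion, and Hardy
spaces of character-automorphic functions.
{\em J. Geom. Anal.} 7, 387--435.

\bibitem[Widom(1971)]{widom}
H.~Widom (1971). $H_p$ sections of vector bundles over Riemann
surfaces. {\em Ann. of Math.} 94, 304--324.

\bibitem[Zhu and Guo(2026)]{zg}
X.~Zhu and F.~Guo (2026). Gaussian zero-count fluctuations in annuli.
arXiv:2610.34229.

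\end{thebibliography}
\end{document}
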